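\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\plog}{\mathrm{plog}}

\begin{document}
\title{The Critical Immunity of a Forest-Fire Model in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Drossel--Schwabl forest-fire model on $\Z^d$ with immunity $g$, growth probability $p$, and no lightning. The model is not monotone, and its mean-field threshold $g_C=1-1/2d$ does not depend on $p$. We prove that the transition between extinction and survival of the fire is confined to a window of width $O(d^{-k})$ for every $k$, uniformly in $p\in[0,1]$. To this accuracy it lies where the mean number of burning trees is the same at two consecutive times, which depend only on $k$. Evaluating this criterion gives
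\[
1-g_C(p)=\frac1{2d}+\frac{3/2}{(2d)^2}+\frac{13/4+(1-p)^2}{(2d)^3}+O(d^{-4}).
\]
\end{abstract}
\maketitle

\section{Introduction}

Epidemics, nerve impulses and chemical waves share one feature: a place that has been excited must recover before it can be excited again. The forest-fire model is a lattice version of such an excitable medium. It goes back to Bak, Chen, and Tang \cite{bct}. Drossel and Schwabl added lightning and immune trees \cite{ds,ds2}. We consider their model on $\Z^d$ without lightning. Each site is a tree, a burning tree, or empty. All sites are updated simultaneously and independently:
\begin{itemize}
\item a burning tree becomes an empty site;
\item a tree with at least one burning nearest neighbor catches fire with probability $q=1-g$;
\item an empty site becomes a tree with probability $p$.
\end{itemize}

In two-dimensional simulations, Drossel and Schwabl \cite{ds} found that the fire disappears at a critical immunity $g_C(p)$ which grows with $p$. Their mean-field theory gives $g_C=1-1/2d$, and they point out that it misses the dependence on $p$. They approximated this dependence, without an error estimate, by following a single fire for four steps. They called the percolation problem that arises as $p\to0$ fluctuating site percolation.

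Later work on this transition and its relatives has mostly used simulations \cite{alb,rev,saif} or pair approximations \cite{jl}. For the continuous-time analogue, the SIRS epidemic, Durrett and Neuhauser \cite{dn} proved that in $d=2$ there is a steady state with infection whenever the epidemic without regrowth is supercritical. Van den Berg, Grimmett, and Schinazi \cite{bgs} proved a converse for slow regrowth. The obstacle to sharper results is the lack of monotonicity (see \cite{ln}): an additional fire can block others. In the present model it can also synchronize two attacks on a tree, which then count as one, so monotonicity fails even at $p=0$. Expansions of thresholds in $1/d$ are known for bond and site percolation \cite{hs,hs2,hm}, but they rest on correlation inequalities that are not available here. We know of no earlier rigorous bounds on $g_C(p)$ in high dimensions beyond the elementary ones recalled below.

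In this paper, we locate the transition to every order in $1/d$. Sect.~\ref{s2} states the result. In Sect.~\ref{s3}, we expand the number of failed ignitions in successive loops, in the spirit of the lace expansion \cite{hs}. This produces a growth factor $\Lambda$. We show in Sect.~\ref{s4} that the fire dies if $\Lambda$ is slightly below one, and in Sect.~\ref{s5} that it survives if $\Lambda$ is slightly above one. Sect.~\ref{s6} relates $\Lambda$ to a finite-time calculation and evaluates the first three coefficients. The last section discusses the results.

\section{Mean-field theory and its corrections}
\label{s2}

\subsection{Statement of the result}

Put $\Omega=2d$, $s=1/\Omega$ and $z=q\Omega$. In mean-field theory, a burning tree in a green forest has $z$ successors on average, and the transition is at $z=1$.

There are two elementary bounds. After the first step, every burning tree has an empty neighbor and so has at most $z(1-s)$ successors on average. Conversely, give each site an independent coin, to be used the first time that it is a tree with a burning neighbor. A fire started in a green forest then reaches the whole site-percolation cluster of these coins. The threshold of site percolation is $s+\frac52s^2+\frac{31}4s^3+O(s^4)$ \cite{hm}, so in high dimensions the fire survives for $z\ge2$.

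Let $F_t$ be the mean number of burning trees at time $t$, when one burning tree is placed in a completely green forest at time $0$.

\begin{theorem}
Fix an integer $k\ge4$, and put $n=4k+12$ and $t=(k+1)^2n$. There are $d_0$ and $C$ such that the following holds for all $d\ge d_0$ and $p\in[0,1]$. The equation $F_{t+1}=F_t$ has exactly one solution $q=q_t(p)$ in $[s,2s]$.

(a) Let $q\le q_t(p)-s^k$. From any initial state with $b_0<\infty$ burning trees, the mean number of trees that ever burn, counted with repetition, is at most $Cs^{-k}b_0$. The fire dies almost surely, and no translation-invariant steady state contains fire.

(b) Let $q\ge q_t(p)+s^k$. A single burning tree in a green forest starts a fire that burns forever with positive probability.

(c) Uniformly in $p$,
\begin{equation}
q_t(p)=s+\frac32s^2+\Bigl(\frac{13}4+(1-p)^2\Bigr)s^3+O(s^4).\label{main}
\end{equation}
\end{theorem}

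The elementary bounds prove (a) for $z<1$ and (b) for $z>2$, so from now on $1\le z\le2$. The constants $C$ and those in $O(\cdot)$ depend only on $k$, and $d$ is large. The symbol $\plog$ denotes a factor bounded by $(\ln d)^C$. We write $Df(x)=s\sum_ef(x+e)$, where $e$ runs over the $\Omega$ unit vectors.

\subsection{Sparks}

A \emph{burning} is a site together with a time at which it burns. We use the same letter for a burning and its site. Each burning $u$ carries the following independent marks:
\begin{itemize}
\item in each direction $e$, a \emph{spark} with probability $q$;
\item in each direction $e$, a priority, uniform on $[0,1]$;
\item a delay $r\ge1$ with $P(r>j)=(1-p)^j$.
\end{itemize}
If $u$ burns at time $t$, its site is not a tree during the \emph{spell} $[t,t+r]$. Initially empty sites receive delays as well. A tree with burning neighbors is assigned to the neighbor with the highest priority in its direction. It catches fire if that neighbor sends it a spark. The new burning $u'$ is then a child of that neighbor, its parent $\pi u'$. These rules reproduce the model.

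We draw the marks in advance. Each initial burning is the root of the tree of all finite words $e_1\cdots e_j$. Such a word is placed $j$ steps later at displacement $e_1+\dots+e_j$, and it receives independent marks. The child of $u$ in direction $e$ is the word $ue$. Let $\F_t$ be generated by the initial state and the marks placed before time $t$.

The \emph{spark tree} $\cS(u)$ consists of the words reached from $u$ along sparks. It contains all descendants of $u$. Given $\F_t$, the spark trees of the burnings at time $t$ are independent copies of a branching random walk $\cS$.

The \emph{excess} of a finite subtree is its number of edges minus the number of coordinate axes that these edges use. Cut $\cS$ at a bounded depth and let $Z$ be its number of vertices. For bounded $i$ and $\delta$,
\begin{equation}
\E e^Z\le C,\qquad \E[Z^i;\ \text{excess of }\cS\ge\delta]=O(s^\delta).\label{excess}
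\end{equation}
The first bound follows by iterating the generating function of the offspring law. For the second, write $Z^i$ as a sum over $i$ vertices and select at most $2\delta$ edges that witness the excess. These span a subtree with a bounded number $j$ of edges and at most $j-\delta$ axes. There are $O(\Omega^{j-\delta})$ such subtrees, and each is present with probability $q^j$.

A tree path of $m$ edges whose ends are at $\ell^1$ distance $r$ uses at most $r$ axes exactly once. Hence it has
\begin{equation}
\text{excess}\ \ge (m-r)/2.\label{path}
\end{equation}

A spark from $u$ to $y$ at time $t$ is \emph{wasted} if $y$ is not assigned to $u$. Another burning \emph{blocks} this spark in either of two cases: it sits at $y$ and its spell contains $t$, or it burns next to $y$ at time $t$ with a higher priority towards $y$. Every waste is caused by a blocking burning or by an initially empty site.

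\section{Expansion in loops}
\label{s3}

Let $u$ burn at time $t\ge n$. Its \emph{family} consists of $\pi^nu$ and the descendants of $\pi^nu$ up to time $t$. Its \emph{record} $\cR(u)$ is this family as a tree labelled by directions, with $u$ distinguished, together with the delays of the members that burnt before $t$. A wasted spark of $u$ is \emph{near} if a member of the family blocks it. All other wasted sparks, including those before time $n$, are \emph{far}.

We work with functions $G$ that assign to each record a signed measure on $\Z^d$ of bounded range. The total variation is written $|G|$. For a measure $\mu$ and a function $\psi$, put $\mu\psi(x)=\sum_y\mu(y)\psi(x+y)$, and abbreviate $G(\cR(u))\psi(u)$ to $G(u)\psi$. The first such function is
\[
G_0(\cR(u))=\sum_eP(u\text{ has a near waste in direction }e\mid\F_t)\,\delta_e .
\]
Each member can block at most two directions, so $|G_0(\cR)|\le2q|\cR|$, where $|\cR|$ is the number of members.

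Suppose that $G_j$ has been defined, and let $v$ burn at time $t\ge n$. Let $M_j(v)$ be the sum of the measures $G_j(\cR(u))$, translated by $u-v$, over all $u$ with $\pi^nu=v$. It depends only on the descendants of $v$. Using the same marks, we evaluate it in three evolutions:
\begin{itemize}
\item the true evolution;
\item the \emph{family} evolution, in which at time $t$ every site becomes a tree unless it is in the spell of a member of the family of $v$;
\item the \emph{free} evolution, in which at time $t$ every site other than $v$ becomes a tree.
\end{itemize}
Define
\begin{equation}
\kappa_j=\E M_j^{\rm free}(v),\qquad
G_{j+1}(\cR(v))=\E[M_j^{\rm fam}(v)\mid\F_t]-\kappa_j .
\end{equation}
The right side of the second formula depends only on $\cR(v)$. All definitions commute with $x\mapsto-x$, so each $\kappa_j$ is a symmetric measure. By construction,
\begin{equation}
\sum_{u:\,\pi^nu=v}G_j(u)\psi=\kappa_j\psi(v)+G_{j+1}(v)\psi+\xi_j(v)+\epsilon_j(v).\label{step}
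\end{equation}
Here $\xi_j(v)=(M_j^{\rm fam}-\E[M_j^{\rm fam}\mid\F_t])\psi(v)$ has conditional mean zero, and $\epsilon_j(v)=(M_j^{\rm true}-M_j^{\rm fam})\psi(v)$. The growth factor is
\begin{equation}
\Lambda=z-\sum_{j<k}\kappa_j(\Z^d).
\end{equation}

To measure the size of $G_j$, cut a spark tree at depth $n$ and put
\[
\bar G_j(\cS)=\sum_{u\in\cS\text{ of depth }n}\ \max_{\cR}|G_j(\cR)| .
\]
The maximum is over the records that are subtrees of $\cS$ with the same root and delays, in which $u$ is distinguished and no two spells at one site overlap. In all three evolutions, $\sum_{u:\pi^nu=v}|G_j(\cR(u))|\le\bar G_j(\cS(v))$.

\begin{lemma}\label{l1}
For $j\le k$ and bounded $i$, we have $|G_j(\cR)|\le Cs|\cR|$ and $\E[Z^i\bar G_j]\le Cs^{j+1}$. In particular $|\kappa_j|\le Cs^{j+1}$.
\end{lemma}

\begin{proof}
Both bounds hold for $j=0$. If the first holds for $j$, then $|M_j|\le CsZ^2$, and hence $|G_{j+1}|\le Cs$.

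For the second, consider $\cS$ up to depth $2n$ and a vertex $v$ of depth $n$. Call the edges of $\cS(v)$ inner and all other edges outer. Let $A_v$ be the event that some outer edge shares its axis with another edge, inner or outer.

Outside $A_v$, no outer vertex can block an inner spark. Indeed, the target of an inner spark is $v+x$ with $x$ in the span of the inner axes. An outer vertex other than $v$ is at $v+x'$, where $x'$ is in the span of the outer axes and $\|x'\|_1$ is its tree distance from $v$. The two sites never coincide. They are adjacent only if the outer vertex is $\pi v$, which burnt too early to compete. So $M_j^{\rm fam}(v)=M_j^{\rm free}(v)$ outside $A_v$, whichever record inside $\cS$ is the family of $v$. It follows that
\[
\E[Z^i\bar G_{j+1}]\le2\,\E\sum_vZ^i\,\bar G_j(\cS(v))\,\one_{A_v}.
\]

Now condition on the marks of the inner part, which are independent of the outer marks. Suppose that the inner part has $Z'$ vertices. The event $A_v$ requires one outer edge on one of at most $Z'$ given axes, or two outer edges on a common axis. Counting subtrees as for (\ref{excess}), the mean of $\sum_vZ^i\one_{A_v}$ is at most $CsZ'$. The right side above is therefore at most $Cs\,\E[Z\bar G_j]$, and induction finishes the proof.
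\end{proof}

\begin{lemma}\label{l2}
Let $0\le\psi\le1$. For a burning $w$, let $Z(w)$ be the size of $\cS(w)$ up to depth $2n$, and let $K(w)$ count the far wastes of its descendants in generations $n,\dots,2n-1$. Then, for $j<k$,
\[
\sum_{v:\,\pi^nv=w}|\epsilon_j(v)|\le s\,\plog\,K(w)+CZ(w)^3\one\{Z(w)>\ln^2d\}.
\]
\end{lemma}

\begin{proof}
Compare the descendants of $w$ in the true and family evolutions, up to the first spark that is treated differently. A spark blocked by a descendant of $w$, or by $w$ itself, is wasted in both. So this first spark is wasted only in the true evolution, and no such burning blocks it. The family of its sender consists of such burnings, so the waste is far. Thus the left side vanishes if $K(w)=0$. In all cases it is at most $CsZ(w)^3$, by Lemma~\ref{l1}.
\end{proof}

A far waste is counted in $K(w)$ for at most $n$ burnings $w$. By (\ref{excess}), the last term in Lemma~\ref{l2} has a conditional mean smaller than any power of $s$.

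\section{The phase without fire}
\label{s4}

\begin{lemma}\label{l3}
If $\Lambda\le1-s^k$, the conclusions of part (a) hold.
\end{lemma}

\begin{proof}
Start with $b_0$ burning trees, and weight an event at time $t$ by $r^t$, where $1/2\le r<1$. Let $b$, $K_{\rm near}$ and $K_{\rm far}$ be the weighted mean numbers of burnings, near wastes and far wastes. They are finite because at most $b_0(2t+1)^d$ sites burn at time $t$. Every spark is either wasted or produces a child, so
\begin{equation}
b=b_0+r(zb-K_{\rm near}-K_{\rm far}).\label{bal}
\end{equation}

The quantity $K_{\rm near}$ is the weighted mean of $\sum_uG_0(u)1$. Apply (\ref{step}) with $\psi=1$ for $j=0,\dots,k-1$, and estimate the terms as follows.
\begin{itemize}
\item The $\xi_j$ have mean zero.
\item The remaining sum of $G_k$ is $O(s^{k+1})b$, by Lemma~\ref{l1}.
\item The $\epsilon_j$ contribute at most $s\,\plog\,K_{\rm far}+O(s^{k+1})b$, by Lemma~\ref{l2}.
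\item Burnings before time $2n$ contribute $O(b_0)$.
\item Shifting the weights by $n$ steps costs $O(1-r)b$.
\end{itemize}
Since $s\,\plog<1$, we obtain
\[
K_{\rm near}+K_{\rm far}\ge\bigl(z-\Lambda-Cs^{k+1}-C(1-r)\bigr)b-Cb_0 .
\]
No assumption on the density of fires is needed here: a far waste changes the near terms by less than it costs. Inserting this bound in (\ref{bal}) and letting $r\to1$ gives $b\le Cs^{-k}b_0$.

Finally, take a translation-invariant steady state with fire density $\rho_f$, and empty the burning sites outside $[-m,m]^d$. Up to time $T$, this has no effect in $[-m+T,m-T]^d$. Hence $T\rho_f(2m-2T+1)^d\le Cs^{-k}\rho_f(2m+1)^d$. Letting $m\to\infty$ and then $T\to\infty$ gives $\rho_f=0$.
\end{proof}

\section{The phase with fire}
\label{s5}

In this section we prove the following.

\begin{lemma}\label{l4}
If $\Lambda\ge1+s^k$, the conclusion of part (b) holds.
\end{lemma}

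Far wastes now work against us. They are rare while the fire is small, but without monotonicity we cannot discard part of a large fire. We therefore count all burnings in a region over all time. Where the count stays small, far wastes are negligible and the fire should have multiplied. This makes it unlikely that a region with a small count borders on one with a large count, and a contour argument gives survival. Block arguments for other non-monotone populations appear in \cite{barw,mp}.

We use the parameters
\[
L=d^k,\quad N=\lceil e^{\ln^2d}\rceil,\quad J=\lceil\ln^3d\rceil,\quad
\lambda=3\log_2N,\quad\vartheta=2\sqrt{\lambda/\Omega}.
\]
An event has \emph{high probability} if its complement has probability smaller than every power of $1/d$, uniformly in $p$ and $q$.

\subsection{Small sets}

\begin{lemma}\label{l5}
If $S,S'\subset\Z^d$ are finite, $|S|\le N^2$ and $1\le j\le2n+2$, then
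$\langle\one_S,D^j\one_{S'}\rangle\le\vartheta^j\sqrt{|S||S'|}$.
\end{lemma}

\begin{proof}
We combine two known arguments \cite{hart,hayes}. A set of $m$ sites spans at most $\frac m2\log_2m$ edges. To see this, cut it by a coordinate hyperplane into nonempty parts of sizes $m_1\le m_2$. At most $m_1$ edges cross the cut, and $m_1\log_2m_1+m_2\log_2m_2+2m_1\le m\log_2m$, so induction applies.

The $j$-neighborhood $H$ of $S$ has at most $N^3$ sites. Every subset of $H$ therefore has a site of degree at most $\lambda$. Removing such sites one at a time orients the edges of $H$ with out-degrees at most $\lambda$ and in-degrees at most $\Omega$. The oriented adjacency matrix has norm at most $\sqrt{\lambda\Omega}$, so the restriction of $D$ to $H$ has norm at most $\vartheta$. All walks of length $j$ from $S$ stay in $H$.
\end{proof}

Sites can burn repeatedly, so we need a version with time. Put $\tau=\lceil1/p\rceil$. Call a burning \emph{regular} if its delay is at most $J\tau$ and its site burns fewer than $J$ more times in the next $\tau$ steps. For $p=0$, every burning is regular and $\tau=\infty$. Since $\tau p\le2$ for $p>0$, a burning is irregular with conditional probability at most $e^{-J}+2^J/J!$.

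Let $X$ and $Y$ be sets of at most $m\le N^2$ regular burnings each. Let $X_t$ be the set of sites of $X$ that burn at time $t$. Let $Y_t$ be the set of sites at which a spell from $Y$ contains $t$. For $1\le j\le2n+2$,
\begin{equation}
\sum_t\langle\one_{X_t},D^j\one_{Y_t}\rangle\le2J^2\vartheta^jm.\label{time}
\end{equation}
To prove this, cut time into windows of length $\tau$. Let $X^i$ and $Y^i$ be the unions of $X_t$ and $Y_t$ over the $i$th window. A site occurs in at most $J$ of the sets $X_t$ of one window. By Lemma~\ref{l5}, that window contributes at most $J\vartheta^j\sqrt{|X^i||Y^i|}$. Now use $\sum_i|X^i|\le m$, $\sum_i|Y^i|\le(J+1)m$, and the Cauchy--Schwarz inequality.

\subsection{One block}

Project $\Z^d$ onto $\Z^2$ by
\[
\phi(x)=\Bigl(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\Bigr).
\]
The \emph{fiber} $a$ is $\phi^{-1}(a)$. Each site has at least $\Omega/5$ neighbors in each of the four adjacent fibers. Let $\nu(a)$ be the total number of burnings in fiber $a$, over all time. A point $c\in\Z^2$ is \emph{active} if $\sum_{|a-c|\le L}\nu(a)\ge N$, where $|\cdot|$ is the Euclidean norm.

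Tile $\Z^2$ by square blocks of side $10L$. For a block $\beta$, let $Q$ be the union of the fibers within sup-distance $2L$ of $\beta$. A \emph{$Q$-fire} is the model on $Q$, started from a green forest and driven by an input. The input declares, at each time, a finite set of sites outside $Q$ to be burning, and it may depend on the past in any way. Input burnings are roots of new word trees.

\begin{lemma}\label{l6}
Let $\Lambda\ge1+s^k$. With high probability, uniformly in the input, no inactive point of $\beta$ has an active neighbor.
\end{lemma}

\begin{proof}
With high probability, the first $N^2$ burnings in every fiber of $Q$ are regular. We assume this throughout.

\emph{Step 1: adjacent fibers.} With high probability, all adjacent fibers $a,a'$ of $Q$ satisfy
\begin{equation}
\min(\nu(a),N^2)\le800\lambda\,\nu(a')+2\sqrt N.\label{harn}
\end{equation}
Fix $m$ between $\sqrt N$ and $N^2$, and suppose that $\nu(a)\ge m$ and $\nu(a')<m/400\lambda$. Let $X$ be the first $m$ burnings in $a$, and let $X_t'$ be the set of neighbors of $X_t$ in $a'$. By Lemma~\ref{l5},
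\[
|X_t|/5\le\langle\one_{X_t},D\one_{X_t'}\rangle\le\vartheta\sqrt{|X_t||X_t'|},
\]
so $\sum_t|X_t'|\ge\Omega m/100\lambda$. By (\ref{time}), at most $2\Omega J^2\vartheta m$ of these sites, summed over $t$, are not trees. Hence trees in $a'$ are attacked at least $\Omega m/200\lambda$ times. Successive attacks succeed independently with probability $q\ge s$. Fewer than $m/400\lambda$ successes therefore have probability at most $e^{-m/C\lambda}$. A union bound over the fibers and over $m=2^j\lceil\sqrt N\rceil$ proves (\ref{harn}).

Now fix $c\in\beta$. Let $\cU$ be the set of burnings in the fibers with $|a-c|\le L+20kn$, and let $\nu_0=\sum_{|a-c|\le L-2}\nu(a)$. Every fiber of the larger disc is a bounded distance from the smaller disc. If $c$ is inactive, repeated use of (\ref{harn}) gives
\begin{equation}
|\cU|\le\plog\,(\nu_0+L^2\sqrt N)\le dN.\label{U}
\end{equation}
We will show that $\nu_0\le N/d$ in this case. Then $|\cU|<N$ by (\ref{U}), and all neighbors of $c$ are inactive. There are only $O(L^2)$ choices of $c$, so this proves the lemma.

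\emph{Step 2: fluctuations.} Let $Y_u$ be a variable attached to a burning $u$ at time $t$. Suppose that $|Y_u|\le d^C$, and that $Y_u$ is determined by $\F_t$ and by the marked spark trees, up to depth $2n$, of the burnings at time $t$ within distance $10n$ of $u$. Then, with high probability, either $|\cU|>dN$ or
\begin{equation}
\Bigl|\sum_{u\in\cU}\bigl(Y_u-\E[Y_u\mid\F_{t(u)}]\bigr)\Bigr|\le N^{3/4}.\label{conc}
\end{equation}
To see this, keep only the times by which at most $dN$ burnings of $\cU$ have occurred, and split them into classes modulo $2n+1$. Within a class, terms at different times are orthogonal. Terms at one time are conditionally independent unless their sites are within distance $20n$. The second moment is thus at most $d^CN$, and Chebyshev's inequality applies.

We use (\ref{conc}) for a bounded number of variables. The input is too distant to affect any of them within $2n+1$ steps. For the same reason, each burning in $\cU$ has all the ancestors that we need. From now on, $c$ is inactive and (\ref{U}) holds.

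\emph{Step 3: far wastes.} Let $K$ count the far wastes of the burnings in the fibers with $|a-c|\le L+10kn$. Attribute a far waste of $u$ to $v=\pi^nu$, which burns at a time $t$. There are two possibilities:
\begin{itemize}
\item the target of the spark was not a tree at time $t$;
\item the spark is blocked by a descendant, at most $n$ generations later, of another burning at time $t$.
\end{itemize}
Let $E_t$ be the set of sites in the fibers of $\cU$ that are not trees at time $t$. We sum over the spark path from $v$ and, in the second case, over the independent spark path from the other burning. The conditional mean number of far wastes attributed to $v$ is then at most
\[
C\Omega\sum_{j=n+1}^{2n+2}D^j\one_{E_t}(v).
\]
By (\ref{time}), (\ref{U}) and (\ref{conc}), and since $n=4k+12$,
\begin{equation}
K\le C\Omega J^2\vartheta^{n+1}dN+N^{3/4}\le d^{-2k-4}N.\label{K}
\end{equation}

\emph{Step 4: weighted balance.} Put
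\[
h(x)=1-|\phi(x)-c|^2/L^2,\qquad\psi=\max(h,0)^2,
\]
and write $[f]=\sum_{u\in\cU}f(u)$. Weight each spark by the value of $\psi$ at its target. Since children are the sparks that are not wasted, (\ref{conc}) gives
\[
[\psi]\ge z[D\psi]-\sum_{u\in\cU}G_0(u)\psi-K-CN^{3/4}.
\]
We expand the $G_0$ term by (\ref{step}). All burnings that contribute lie in $\cU$, and all far wastes that contribute are counted by $K$. The terms are estimated as follows.
\begin{itemize}
\item The $\xi_j$ contribute $O(N^{3/4})$, by (\ref{conc}).
\item The $\epsilon_j$ contribute at most $\frac12d^{-2k-3}N$, by Lemma~\ref{l2}, (\ref{conc}) and (\ref{K}).
\item As a function of $\phi(x)$, $\psi$ has a gradient with Lipschitz constant $C/L^2$. The measure $\kappa_j$ is symmetric, has bounded range, and satisfies $|\kappa_j|\le Cs$. Hence $\kappa_j\psi=\kappa_j(\Z^d)\psi+O(s/L^2)$.
\item Within a bounded distance of $v$ we have $\psi\le2\psi(v)+C/L^2$. By Lemma~\ref{l1} and (\ref{conc}), the remaining sum of $G_k$ is at most $Cs^{k+1}[\psi+L^{-2}]+N^{3/4}$ in absolute value.
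\end{itemize}
Using $\Lambda\ge1+s^k$, we arrive at
\begin{equation}
\Bigl[\tfrac12s^k\psi+z(D\psi-\psi)\Bigr]\le CsL^{-2}|\cU|+d^{-2k-3}N.\label{wb}
\end{equation}

It remains to bound the left side from below. We have $Dh=h-L^{-2}$. Each of the two axes of $\Z^2$ receives at least a third of the steps of $D$. On the disc $|\phi(x)-c|\le L-2$, this gives
\[
D\psi-\psi\ge L^{-2}\Bigl(-2h+\tfrac43(1-h)\Bigr).
\]
If $h\le1/4$, the right side is at least $1/2L^2$. If $h\ge1/4$, it is at least $-2/L^2$, while $\frac12s^k\psi\ge5/L^2$. In both cases the summand in (\ref{wb}) is at least $1/2L^2$. Outside this disc, convexity of $\max(\cdot,0)^2$ gives $D\psi-\psi\ge-2\max(h,0)/L^2\ge-C/L^3$.

Therefore $\nu_0\le Cs|\cU|+2d^{-3}N$. Together with (\ref{U}), this yields $\nu_0\le N/d$.
\end{proof}

\subsection{Many blocks}

We now prove Lemma~\ref{l4}. Start from one burning tree at the origin. Let $I$ be the event that, for each $j\le t_0$, all sites with $\|x\|_1=j$ burn at time $j$. It has positive probability, and we condition on it.

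Let $\Gamma$ be the event that $\nu(a)\ge N$ for every $a$ with $\|a\|_1=t_0+100L$. Each such fiber contains at least $t_0/2$ sites with $\|x\|_1=\|a\|_1$. Among them we can choose $t_0/CL$ that are more than $200L$ apart. Such a site burns if the first attacks on the last $100L$ sites of a shortest path from the origin all succeed. These events are independent and have probability $q^{100L}$. There are $O(t_0)$ fibers to consider, so $P(\Gamma\mid I)\ge3/4$ when $t_0$ is large enough, depending on $d$.

Fix $T>t_0$, and consider only blocks whose region $Q$ contains no fiber with $\|a\|_1\le t_0$. From time $t_0$ on, the process in such a region is a $Q$-fire. Call the block \emph{bad} if nothing burns in $Q$ at time $T$ and, with the counts taken up to time $T$, some inactive point of the block has an active neighbor.

We claim that $m$ blocks with disjoint regions are all bad with probability at most $d^{-m}$. For each block, let $V_t$ be the largest conditional probability of being bad, given the history in $Q$ up to time $t$, over all later inputs. Only sites within distance $T$ of the origin matter, so this is a finite optimization problem. Continuing with empty input from time $T$ on, Lemma~\ref{l6} gives $V_{t_0}\le1/d$. Each $V_t$ is a supermartingale under the true dynamics. Given the past, disjoint regions are updated independently, so the product of the $V_t$ is also a supermartingale. This proves the claim.

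Suppose that $\Gamma$ occurs and the fire is out at time $T$. Only finitely many points are then active. Add the diamond $\|c\|_1\le t_0+100L$ to them, and take the connected component that contains it. The outer boundary of this component contains a circuit around the diamond, with diagonal steps allowed. Every point of the circuit is inactive and has an active neighbor, so all blocks that meet the circuit are bad.

These blocks form a connected set around the origin, again with diagonal steps allowed. There are at most $C^m$ such sets of $m$ blocks, and each contains $m/4$ blocks with disjoint regions. The probability of this situation is thus at most $\sum_{m\ge1}C^md^{-m/4}\le1/4$. Given $I$, the fire is out at time $T$ with probability at most $1/2$, for every $T$. This proves Lemma~\ref{l4}. \qed

\section{The critical line}
\label{s6}

\subsection{The finite-time criterion}

From now on, the fire starts from one tree in a green forest and all times are bounded. Put $\Delta_t=F_{t+1}-F_t$.

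By (\ref{path}), a waste requires positive excess. So $z^t-F_t$, the mean number of vertices of depth $t$ in $\cS$ that do not burn, is $O(s)$ by (\ref{excess}). Its derivative with respect to $z$ is also $O(s)$, because the logarithmic derivative of the probability of a spark tree is $O(Z)$. Consequently,
\[
\partial_z\Delta_t=(t+1)z^t-tz^{t-1}+O(s)\ge\tfrac12 .
\]
We have $\Delta_t<0$ at $z=1$ by the first elementary bound, and $\Delta_t>0$ at $z=2$. Hence there is a unique root $z_t=\Omega q_t$, and $z_t=1+O(s)$.

A far waste at a time at least $n$ is blocked by a burning at tree distance greater than $n$ from the sender. By (\ref{excess}) and (\ref{path}), the mean number of such wastes is $O(s^{k+1})$. Taking means in (\ref{step}) with $\psi=1$, and using Lemmas~\ref{l1} and \ref{l2}, we get for $i\ge(k+1)n$
\[
F_{i+1}=zF_i-\sum_{j<k}\kappa_j(\Z^d)F_{i-(j+1)n}+O(s^{k+1}).
\]
Since $|\kappa_j|\le Cs$, this implies
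\[
|\Delta_i-(\Lambda-1)F_i|\le Cs\max_{i-kn\le l<i}|\Delta_l|+Cs^{k+1}.
\]
For $t=(k+1)^2n$, we can iterate this inequality $k+1$ times, starting from $|\Delta_l|\le C$. The result is $|\Delta_l|\le C|\Lambda-1|+Cs^{k+1}$ for $t-kn\le l<t$. One more application gives
\begin{equation}
\Delta_t=(\Lambda-1)\bigl(F_t+O(s)\bigr)+O(s^{k+1}).\label{delta}
\end{equation}

If $|q-q_t|\ge s^k$, then $|\Delta_t|\ge s^{k-1}/2$. As $1/2\le F_t\le C$, Eq.~(\ref{delta}) shows that $|\Lambda-1|\ge s^k$, and that $\Lambda-1$ has the sign of $q-q_t$. Lemmas~\ref{l3} and \ref{l4} now prove parts (a) and (b).

\subsection{The first three coefficients}

Let $z=1+O(s)$, so that $F_i=1+O(s)$, and let $i\ge4$. Each burning has $\Omega$ neighbors, but not all of them give it a separate trial. A site that is not a tree and has $m$ burning neighbors costs $m$ trials. A tree with $m\ge1$ burning neighbors costs $m-1$. If $W_i$ is the mean number of trials lost at time $i$, then
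\begin{equation}
F_{i+1}=q(\Omega F_i-W_i).\label{FW}
\end{equation}

The number of lost trials is at most $CZ^2$. By (\ref{excess}), we may therefore determine $W_i$ up to $O(s^2)$ from the spark trees of excess at most one. In such a tree, (\ref{path}) leaves only two kinds of waste:
\begin{itemize}
\item a spark back to the site of the parent;
\item a spark from $w+a$ to $w+a+b$, where $w+a$ and $w+b$ are both children of $w$. It loses the comparison of priorities with probability $1/2$.
\end{itemize}
Here and below, $a,b,c$ are mutually orthogonal unit vectors.

By (\ref{path}), a lost trial involves two burnings at tree distance at most four. Distances one and three give the losses at empty sites.
\begin{enumerate}
\item \emph{Parent.} Every burning is next to the empty site of its parent. This contributes $F_i$.
\item \emph{Great-grandparent.} The last three steps are $a,b,-a$, and the starting site has not regrown. This contributes $\Omega^2q^3(1-p)^2=s(1-p)^2$, up to $O(s^2)$.
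\item \emph{Uncle.} A child $w+a+b$ of $w+a$ is next to the empty site of its uncle $w+b$. This contributes $\frac12\Omega^2q^3=s/2$, up to $O(s^2)$.
\end{enumerate}
Distances two and four give the losses at trees.
\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{Siblings.} Children $u+a$ and $u+b$ of $u$ share the neighbor $u+a+b$. There are $(\Omega-2)^2/2$ pairs $\{a,b\}$ that avoid the direction of the parent of $u$. This gives $F_{i-1}q^2(\Omega-2)^2/2$. We subtract the pairs in which one spark is a waste of the second kind, whose mean number is $\frac12\Omega^3q^4=s/2$, up to $O(s^2)$.
\item \emph{Parallel cousins.} Burnings $w+a+c$ and $w+b+c$, with parents $w+a$ and $w+b$, share the two neighbors $w+c$ and $w+a+b+c$. This contributes $2\cdot\frac12\Omega^3q^4=s$, up to $O(s^2)$.
\item \emph{Other cousins.} A child $w+a+b$ of $w+a$ and a child $w+b+c$ of $w+b$ share the neighbor $w+a+b+c$. This contributes $\frac12\Omega^3q^4=s/2$, up to $O(s^2)$.
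\end{enumerate}
Two cousins are at distance two only if two of their four steps cancel. Since a step is never followed by its reverse, cases 5 and 6 exhaust the possibilities. In cases 4--6, the shared neighbor is a tree with exactly two burning neighbors: an earlier burning at that site, or a third burning neighbor, would raise the excess to at least two. Each shared neighbor thus costs exactly one trial. Adding the six contributions,
\begin{equation}
W_i=F_i+\tfrac12z^2(1-4s)F_{i-1}+\Bigl(\tfrac32+(1-p)^2\Bigr)s+O(s^2).\label{W}
\end{equation}

Eqs.~(\ref{FW}) and (\ref{W}) first give $F_{i+1}/F_i=z(1-\frac32s)+O(s^2)$. At the root, therefore, $z_t=1+\frac32s+O(s^2)$ and $F_{t-1}=F_t+O(s^2)$. Substituting these into (\ref{W}) gives
\[
W_t/F_t=\tfrac32+\bigl(1+(1-p)^2\bigr)s+O(s^2).
\]
The condition $F_{t+1}=F_t$ reads $z_t=(1-sW_t/F_t)^{-1}$. Hence
\[
z_t=1+\tfrac32s+\Bigl(\tfrac{13}4+(1-p)^2\Bigr)s^2+O(s^3),
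\]
which is (\ref{main}). This completes the proof of the theorem. \qed

\section{Summary and discussion}

We have located the transition of the forest-fire model with immune trees to every order in $1/d$, for all growth probabilities at once. Since the model is not monotone, survival and extinction might in principle alternate as $g$ varies. Any such alternation is confined to a window narrower than every power of $1/d$.

The criterion $F_{t+1}=F_t$ is a modification of the condition $F_t=1$ proposed by Drossel and Schwabl \cite{ds}. Comparing two consecutive times removes the influence of the initial state, and a fixed time then gives any prescribed order of accuracy.

For any choice of $g_C(p)$ in the transition window, Eq.~(\ref{main}) gives
\[
g_C(p)-g_C(0)=\frac{p(2-p)}{(2d)^3}+O(d^{-4}).
\]
This is the dependence on $p$ that mean-field theory misses. It arises because a fire can run around an elementary square and find its starting site regrown. Table~\ref{tab} shows that, in high dimensions and for every $p$, the threshold lies strictly between those of bond and site percolation. The case $p=0$ gives the expansion for fluctuating site percolation.

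The results require large $d$, and they do not determine the critical line in two dimensions. We have not shown that the transition window is a single point. In the phase with fire, we have proved survival from one tree but have not constructed a steady state.

\begin{table}[h]
\caption{Coefficients of the threshold $q=1-g$ in powers of $s=1/2d$.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
 & $s$ & $s^2$ & $s^3$\\
\hline
mean-field theory \cite{ds} & 1 & 0 & 0\\
bond percolation \cite{hs} & 1 & 1 & $7/2$\\
forest fire (this paper) & 1 & $3/2$ & $13/4+(1-p)^2$\\
site percolation \cite{hm} & 1 & $5/2$ & $31/4$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
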